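\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{condN}{Condition N}
\newtheorem*{condD}{Condition D}
\newtheorem{runningexample}{Running Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Nonparametric identification of demand\\ without knowledge of market size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demand estimation for differentiated products starts from a market size that is rarely known. This paper shows that it need not be known. In a nonparametric model of demand and pricing, we let market size be a latent random variable that may depend arbitrarily on the demand and cost shocks. The model has more shocks than outcomes and cannot be inverted. Nevertheless, with independent shifters of large support, quantities and prices point identify demand, including the outside share, and the joint distribution of market size and the shocks. The key requirement is a nonseparability condition. It holds in random-coefficients logit models with heterogeneous tastes over the inside goods, and it cannot be dropped. Under further shape restrictions, inside shares and prices alone identify demand conditional on purchase with no assumption on market size. Bertrand pricing then identifies all price elasticities and diversion ratios.
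\end{abstract}

\section{Introduction}

Following Berry (1994) and Berry, Levinsohn, and Pakes (1995, BLP), empirical work on differentiated products converts sales into market shares and fits a discrete-choice model to them. The conversion requires a number that is not in the data: the size of the market, which includes the consumers who bought nothing. This number sets the share of the outside good. It therefore governs how much business is lost when prices rise, and it affects estimated markups and merger predictions. It is usually chosen by convention (Zhang, 2024).

Bugni, Horowitz, and Zhang (2026, BHZ) ask what remains when the convention is abandoned. They work with the parametric BLP model, data on inside shares, and mean-independent instruments. They characterize an identified set and find that it can be wide. This leaves a basic question open. Must the researcher supply market size, or can it be learned from the variation that identifies demand, without help from functional forms?

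This paper shows that it can be learned. We start from the nonparametric simultaneous-equations model of Berry and Haile (2014) and make market size a latent variable that differs across markets. With $J$ goods there are then $2J+1$ shocks and only $2J$ outcomes. The usual route to identification, which inverts the model for the shocks, is closed.

Our first contribution is a point identification theorem for this model (Theorem \ref{thm:Q}). If market size is independent of the instruments, then quantities and prices identify the demand function, the pricing function, and the joint distribution of market size, demand shocks, and cost shocks. No parametric form is imposed on any of these, and firm conduct need not be known. The result rests on a nonseparability condition, which we verify for random-coefficients logit demand with a nonparametric distribution of tastes.

Our second contribution is to show that neither nonseparability nor the exogeneity of market size can simply be removed (Theorem \ref{thm:no}). In particular, we exhibit two different logit models with exogenous market size that generate exactly the same data.

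Our third contribution concerns the data of BHZ, where only inside shares are seen and market size is unrestricted. Under additional shape restrictions, we identify demand conditional on purchase and the distribution of the shocks (Theorem \ref{thm:S}). Bertrand pricing then delivers the unconditional price elasticities and diversion ratios, without data on costs or total sales (Corollary \ref{cor:S}).

These conclusions are compatible with those of BHZ. We remove their parametric assumptions, but we require fully independent instruments, a support condition, and an index restriction on pricing, as Berry and Haile (2014) do when market size is known. Our results concern identification only.

Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} sets out the model. Section \ref{sec:Q} treats data on quantities, Section \ref{sec:S} treats data on inside shares, and Section \ref{sec:end} concludes. The Appendix contains the proofs.

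\subsection{Literature review}\label{sec:lit}

One strand of the literature models market size as a function of observables. Berry, Carnall, and Spiller (2006) and Zhang (2024) estimate such a function jointly with demand, and Huang and Rojas (2013) hold market size constant in a logit model. Zhang's identification result, which draws on the nonlinearity of random-coefficients logit demand, is the closest precursor of our nonseparability condition. In these approaches, a trial value of the market size function restores the usual inversion. With a latent market size, nothing does.

A second strand infers market size from pricing conditions and auxiliary information such as cost data (Chu, Leslie, and Sorensen, 2011; Byrne et al., 2022; Kim and Sawada, 2024). Corollary \ref{cor:S} uses the same economic idea, with nonparametric demand and unobserved costs. A third strand accepts partial identification. It includes BHZ and, for coarsely measured inside shares, Deiana and Lai (2026).

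Nonparametric identification with known market size is studied by Berry and Haile (2014), Dunker, Hoderlein, and Kaido (2022), and Borusyak et al.\ (2026). These papers invert demand, as in Berry, Gandhi, and Haile (2013). The simultaneous-equations results of Matzkin (2008) and Berry and Haile (2018) likewise have as many shocks as outcomes. Statistically, ours is a multivariate Berkson error model. Nonparametric treatments of that model use a known error distribution (Delaigle, Hall, and Qiu, 2006) or an auxiliary measurement (Schennach, 2013), and we have neither.

The proof borrows three ideas. Taking limits in the instruments is identification at infinity (Chamberlain, 1986). Integrating over an instrument to recover a moment of its shock follows Lewbel (2000). Eliminating an unknown convolution factor by comparing two signals that share it is the cross-relation device of blind deconvolution (Xu et al., 1995).

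\subsection{The standard model}\label{sec:model}

A market has $J\ge2$ inside goods and an outside good. Good $j$ has an observed demand shifter $x_j$, an observed cost shifter $z_j$, and unobserved shocks $\xi_j$ and $\omega_j$. Other exogenous covariates, such as population and further product characteristics, are conditioned on throughout. Define
\[
\delta_j=x_j+\xi_j,\qquad \kappa_j=z_j+\omega_j .
\]
Shares, prices, and quantities are given by
\begin{equation}\label{eq:model}
s=\sigma(\delta,p),\qquad p=P(\delta,\kappa),\qquad q=Ms .
\end{equation}
The functions $\sigma$ and $P$ are unknown and continuous, and $M>0$ is market size. Each $s_j$ and the outside share $s_0=1-\sum_js_j$ are positive. The pricing equation covers cost-plus rules and oligopoly with marginal costs $c_j(\kappa_j)$. Prices are endogenous, both because they respond to $\xi$ and because $\omega$ may depend on $\xi$. They do not depend directly on $M$, as is the case when marginal costs are constant in output.

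Write $\bar s=1-s_0$ and $\tilde s=s/\bar s$, and let $\bar\sigma$ and $\tilde\sigma$ be the corresponding functions of $(\delta,p)$. Statements about identification of $\sigma$ or $\tilde\sigma$ refer to the set $\mathcal E=\{(\delta,P(\delta,\kappa)):\delta,\kappa\in\R^J\}$. When $M$ is known, $(s,p)$ is observed, and the standard argument inverts \eqref{eq:model} for $(\delta,\kappa)$.

\begin{runningexample}[Logit demand with Bertrand pricing]\label{ex:1}
Take plain logit demand with price coefficient $\alpha>0$ and single-product firms with marginal costs $\kappa_j$. Then
\begin{equation}\label{eq:logit}
\delta_j=\ln(s_j/s_0)+\alpha p_j,\qquad \kappa_j=p_j-\frac{1}{\alpha(1-s_j)} .
\end{equation}
The vector $\delta-\alpha\kappa$ is the gradient in $s$ of $\sum_{j=0}^Js_j\ln s_j-\sum_{j=1}^J\ln(1-s_j)$. This function has a positive definite Hessian, and its gradient diverges at the boundary of the simplex. Hence $(s,p)\mapsto(\delta,\kappa)$ is a diffeomorphism onto $\R^{2J}$.
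\end{runningexample}

\section{Identification without knowledge of market size}\label{sec:Q}

We now observe $(q,p,x,z)$ but not $M$. It helps to separate the common level of quality from the other indices. Let $n=2J-1$ and
\[
t=\delta_J\in\R,\qquad w=(\delta_1-\delta_J,\dots,\delta_{J-1}-\delta_J,\ \kappa)\in\R^n .
\]
The same linear transformation, applied to $(x,z)$ and $(\xi,\omega)$, gives $X=(X_t,X_w)$ and $U=(U_t,U_w)$, so that $(t,w)=X+U$. Let
\[
y=(\tilde s_1,\dots,\tilde s_{J-1},p)\in\R^n,\qquad r=-\ln\bar s,\qquad m=\ln M,\qquad Q=\textstyle\sum_jq_j .
\]
By \eqref{eq:model}, there are continuous functions $Y$ and $R$ such that
\begin{equation}\label{eq:reduced}
y=Y(X+U),\qquad \ln Q=m-R(X+U).
\end{equation}
Knowing $Y$ is equivalent to knowing $(\tilde\sigma,P)$, and knowing $(Y,R)$ is equivalent to knowing $(\sigma,P)$.

An observed $y$ is compatible with a whole curve of indices, one point for each possible outside share. We call this curve the \emph{fiber} of $y$. It is the counterpart of the set of admissible shocks in BHZ.

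\subsection{Identification of the structural functions}

\begin{assumption}[Instruments]\label{as:iv}
(a) $U$ is independent of $X$, $E[U]=0$, $E[e^{\varepsilon\|U\|}]<\infty$ for some $\varepsilon>0$, and the characteristic function of $U$ has no zeros.
(b) Either the support of $X$ is $\R^{2J}$, or it has nonempty interior and $U=U_0+N$, where $N$ is a nonsingular normal vector independent of $U_0$.
\end{assumption}

The next assumption refers to a fixed nonempty open set $\Y\subset\R^n$ of inside shares and prices. This set may be arbitrarily small.

\begin{assumption}[Regular fibers]\label{as:fib}
There are $C^1$ functions $W(t,y)$ and $r(t,y)$ on $\R\times\Y$ such that, for $y\in\Y$, $Y(t,w)=y$ if and only if $w=W(t,y)$, in which case $R(t,w)=r(t,y)$. They satisfy $\partial_tr<0$ and $\lambda(t,y):=|\det\partial_yW(t,y)|>0$. In addition, locally uniformly in $y\in\Y$:
\begin{enumerate}
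\item[(a)] As $t\to+\infty$, $(W,\lambda,r)$ converges at an exponential rate to a limit $(W_+(y),\lambda_+(y),0)$ with $\lambda_+(y)>0$.
\item[(b)] As $t\to-\infty$, $|t|+\|W\|=O(r)$, and $\lambda=O(r^C)$ for some $C$.
\end{enumerate}
\end{assumption}

Part (a) says that, as the inside goods become very attractive, the market approaches a regular market with no outside good. It rules out a monopolist of all the goods, whose markups would diverge. Part (b) is a thin-tail condition on tastes. Outside $\Y$ nothing is required beyond continuity, not even invertibility.

\begin{assumption}[Exogenous market size]\label{as:M}
$(U,m)$ is independent of $X$, $E[e^{\varepsilon|m|}]<\infty$ for some $\varepsilon>0$, and the characteristic function of $(U,m)$ has no zeros. If the second alternative in Assumption \ref{as:iv}(b) is used, $N$ is independent of $(U_0,m)$.
\end{assumption}

Thus the number of potential customers does not respond to the shifters. It may be related in any other way to the demand and cost shocks, and hence to prices.

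For $\rho>0$, let $\hat W(\rho,y)=W(t,y)-W_+(y)$, evaluated at the unique $t$ with $r(t,y)=\rho$. This is the change in relative qualities and costs that keeps inside shares and prices at $y$ while the outside share rises from $0$ to $1-e^{-\rho}$.

\begin{condN}[Nonseparability]
There are $y_1,y_2\in\Y$ such that $\hat W(\rho,y_1)\ne\hat W(\rho,y_2)$ for a dense set of $\rho>0$.
\end{condN}

\begin{theorem}[Identification from quantities and prices]\label{thm:Q}
Consider all structures that satisfy Assumptions \ref{as:iv}--\ref{as:M}, and suppose that the true one satisfies Condition N. Then the distribution of $(q,p,x,z)$ identifies $\sigma$, $P$, and the joint distribution of $(\xi,\omega,M)$.
\end{theorem}

Sending $X_t$ to infinity makes the outside share vanish, which reveals the distribution of $(U_w,m)$. That limit says nothing about $U_t$, the shock that moves the outside share, and this is the main difficulty. The data show each fiber only after it has been blurred by the unknown distribution of $U_t$. The blur is, however, the same for all fibers. The proof shows that any attempt to trade a change in the blur for a change in the fibers must alter all fibers by one common signed measure. Fibers of different shapes admit no such measure except zero.

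\begin{runningexample}[Fibers in the logit model]\label{ex:2}
By \eqref{eq:logit}, $\bar s$ is the logistic function of $t-\alpha p_J-\ln\tilde s_J$, and the components of $W(t,y)$ are
\[
\ln(\tilde s_j/\tilde s_J)+\alpha(p_j-p_J)\quad(j<J),\qquad p_j-\frac{1}{\alpha(1-\bar s\tilde s_j)}\quad(j\le J).
\]
These functions and their $y$-derivatives converge exponentially as $t\to\pm\infty$. Running Example \ref{ex:1} gives $\lambda>0$. The same convexity argument on the simplex of inside shares gives $\lambda_+>0$. So Assumption \ref{as:fib} holds. The $j$th cost component of $\hat W$ is
\[
\frac1\alpha\Big(\frac1{1-\tilde s_j}-\frac1{1-e^{-\rho}\tilde s_j}\Big),
\]
which is strictly increasing in $\tilde s_j$. Hence Condition N holds at any two points with different inside shares.
\end{runningexample}

In this example nonseparability comes from markups. It also comes from selection, because the consumers who keep buying as the outside share rises have different tastes from those who leave. To state this, let
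\begin{equation}\label{eq:blp}
u_{ij}=\delta_j+\eta_{ij}-\alpha_ip_j+\epsilon_{ij},\qquad u_{i0}=\epsilon_{i0}.
\end{equation}
The $\epsilon_{ij}$ are i.i.d.\ Type I extreme value and independent of $(\eta_i,\alpha_i)$. The vector $\eta_i$ collects the tastes for the characteristics on which we condition. The distribution of $(\eta_i,\alpha_i)$ is arbitrary, except that $\alpha_i$ lies in a compact subset of $(0,\infty)$ and $E[e^{c\|\eta_i\|}]<\infty$ for all $c$. A positive coefficient on $\delta_j$ would only change units. Let each $c_j:\R\to\R$ be smooth with a positive derivative, for example linear or exponential.

\begin{proposition}[The BLP model is nonseparable]\label{pr:blp}
Let demand be given by \eqref{eq:blp}, and suppose that $\alpha_i$ or some difference $\eta_{ij}-\eta_{il}$ is not constant across consumers. Then Assumption \ref{as:fib} and Condition N hold in each of the following cases.
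\begin{enumerate}
\item[(a)] Prices are $p_j=c_j(\kappa_j)$, and $\Y$ is any nonempty open set of positive inside shares and attainable prices.
\item[(b)] Two or more firms set Bertrand prices with marginal costs $c_j(\kappa_j)$, and the first-order conditions have a unique solution that is continuous in $(\delta,\kappa)$. On $\Y$, the marginal costs implied by these conditions lie in the range of $c_j$ for $-\infty\le t\le+\infty$, and the resulting matrix $\partial_yW$ is nonsingular for $-\infty<t\le+\infty$.
\end{enumerate}
\end{proposition}

In Theorem \ref{thm:Q}, a true structure of this kind is distinguished from every competitor in the nonparametric class. The researcher need not know that demand has the BLP form.

\subsection{Can the assumptions be dropped?}

\begin{theorem}[Failures of identification]\label{thm:no}
\begin{enumerate}
\item[(a)] Theorem \ref{thm:Q} is false without Condition N. There are two structures with $p=\kappa$ that satisfy Assumptions \ref{as:iv}--\ref{as:M}, generate the same distribution of $(q,p,x,z)$, and have different demand functions. One is a plain logit and the other a logit with a random intercept.
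\item[(b)] Theorem \ref{thm:Q} is false if $M$ is unrestricted. Given any structure satisfying Assumptions \ref{as:iv} and \ref{as:fib} and any $c>0$, there is an observationally equivalent one that satisfies the same assumptions and has demand $\bar\sigma^{c}\tilde\sigma$.
\end{enumerate}
\end{theorem}

Part (a) shows that observing $M$ in the limit $X_t\to\infty$ is not enough. In part (b), the elasticity of total demand is multiplied by $c$, so its magnitude is completely undetermined. The alternatives in (b) belong to the nonparametric class, but we do not claim that they all arise from utility maximization.

\subsection{Identification of other quantities of interest}

\begin{corollary}\label{cor:Q}
Under the conditions of Theorem \ref{thm:Q}, the joint distribution of $(s_0,M,\delta,\kappa)$ and the observables is identified. If also $\sigma$ is differentiable in $p$ and each $P(\delta,\cdot)$ is one-to-one, then the conditional distribution of all price elasticities and diversion ratios, given the observables, is identified.
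\end{corollary}

The outside share of a particular market generally remains uncertain, but the uncertainty now has an identified distribution. For instance, if $(U,m)$ has density $f$ and $y\in\Y$, then $s_0=1-e^{-r(t,y)}$, where $t$ has a conditional density proportional to
\[
f\big((t,W(t,y))-X,\ \ln Q+r(t,y)\big)\,\lambda(t,y).
\]
This distribution replaces the set of possible outside shares that BHZ ask the researcher to specify. The same reasoning gives the distribution of counterfactual sales $M\sigma(\delta,p')$ whenever $(\delta,p')\in\mathcal E$.

\section{Identification from inside shares alone}\label{sec:S}

We now observe only $(\tilde s,p,x,z)$ and drop Assumption \ref{as:M}. Market size may depend on anything, including the instruments. In its place we restrict the shape of the fibers. Fix a vector $\nu\in\R^n$.

\begin{assumption}[Monotone fibers with two ends]\label{as:two}
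(a) As $t\to-\infty$, $(W,\lambda)$ converges at an exponential rate, locally uniformly in $y\in\Y$, to a limit $(W_-(y),\lambda_-(y))$ with $\lambda_-(y)>0$.
(b) $\nu\cdot\partial_tW>0$ on $\R\times\Y$.
\end{assumption}

The leading choice is $\nu\cdot w=-\kappa_1$. Part (b) then says that, at given prices and inside shares, the markup of good 1 is higher when the outside share is lower. Let $D(y)=W_+(y)-W_-(y)$.

\begin{condD}
There are $y_1,y_2\in\Y$ such that $D(y_1)$ and $D(y_2)$ are linearly independent.
\end{condD}

\begin{theorem}[Identification from inside shares and prices]\label{thm:S}
Consider all structures that satisfy Assumptions \ref{as:iv}, \ref{as:fib}, and \ref{as:two}, and suppose that the true one satisfies Condition D. Then the distribution of $(\tilde s,p,x,z)$ identifies $\tilde\sigma$, $P$, and the joint distribution of $(\xi,\omega)$.
\end{theorem}

The construction in Theorem \ref{thm:no}(b) preserves Assumption \ref{as:two}, so $\bar\sigma$ is not identified here. Either of two restrictions closes the gap.

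\begin{corollary}\label{cor:S}
Maintain the conditions of Theorem \ref{thm:S}, and add one of the following to the model.
\begin{enumerate}
\item[(a)] $\sigma$ is differentiable in $p$ and each $P(\delta,\cdot)$ is one-to-one. Prices satisfy the Bertrand first-order conditions with known ownership, unknown marginal costs $c_j(\kappa_j)$, and positive markups. As $t\to\infty$ with $w$ fixed, $\nabla_p\ln\bar\sigma\to0$, and for each firm $F$ the matrix $\Omega_F=(\partial\tilde\sigma_l/\partial p_j)_{j,l\in F}$ has a nonsingular limit.
\item[(b)] $Q$ is observed, $m$ is integrable, $E[m\mid X]$ is constant, and $R$ has polynomial growth.
\end{enumerate}
Under (a), the functions $c_j$ are identified, and so are all markups, price elasticities, and diversion ratios as functions of $(\delta,\kappa)$. Under (b), $\sigma$ is identified.
\end{corollary}

\begin{runningexample}[Inside shares in the logit model]\label{ex:3}
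In Running Example \ref{ex:2}, $\kappa_1$ is strictly decreasing in $t$. Setting $\bar s=0$ in $W$ shows that $\lambda_->0$. So Assumption \ref{as:two} holds. The demand components of $D(y)$ are zero, and its cost components are $-\tilde s_j/(\alpha(1-\tilde s_j))$. Shares sum to one and odds increase with shares, so two such vectors are proportional only if the shares coincide. Hence Condition D holds.
\end{runningexample}

The conditions of this section persist under moderate heterogeneity.

\begin{proposition}\label{pr:small}
In \eqref{eq:blp}, replace $(\eta_i,\alpha_i)$ by $(\varsigma\eta_i,\ \alpha+\varsigma(\alpha_i-\alpha))$ with $\alpha=E[\alpha_i]$. Let single-product firms with marginal costs $\kappa_j$ set Bertrand prices, and suppose that the first-order conditions have a unique, continuous solution. Let $\Y$ be bounded, with inside shares bounded away from zero. Then Assumptions \ref{as:fib} and \ref{as:two} and Condition D hold for all sufficiently small $\varsigma\ge0$.
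\end{proposition}

\section{Conclusions}\label{sec:end}

Market size need not be an input to demand estimation. If it is exogenous, and the outside share interacts with substitution among the inside goods or with markups, then its distribution and the demand system are nonparametrically identified together. If it is unrestricted, Bertrand pricing can take the place of exogeneity under further shape restrictions.

Three questions remain. First, the argument uses limits in the instruments, or analytic continuation, as well as deconvolution. We expect fully nonparametric estimation to be slow, and we give no rates. Second, we do not know how far the pricing restriction can be weakened, in particular to allow marginal costs that vary with output. Third, Conditions N and D are sufficient, and we have not characterized every structure that is identified without them.

\appendix
\section{Appendix}

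We use the following standard facts. Two signed measures whose Laplace transforms converge absolutely and agree on an open set are equal, and the same holds for compactly supported distributions. A continuous one-to-one map of $\R^J$ into itself is open (invariance of domain). A proper $C^1$ map of $\R^d$ into itself with nonsingular Jacobian is a diffeomorphism (Hadamard's theorem). We write $[w]$ for the unit mass at $w$.

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorems \ref{thm:Q} and \ref{thm:S}]
We call the setting of Theorem \ref{thm:Q} \emph{case Q}, and that of Theorem \ref{thm:S} \emph{case S}. Stars mark a second structure that satisfies the maintained assumptions and generates the same data. Let $y_1,y_2$ be the points in Condition N or D. Let $K\subset\Y$ be a compact set that contains them in its interior.

\medskip\noindent\underline{Step 1: Reduction to a convolution in one variable.}
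For $x\in\R^{2J}$, let $\mathcal L_x$ be the law of $(Y(x+U),m-R(x+U))$ in case Q, and of $Y(x+U)$ in case S. This is a version of the conditional law of the outcomes given $X=x$, and it is weakly continuous in $x$. So $\mathcal L_x=\mathcal L_x^*$ on the support of $X$. Under the second alternative in Assumption \ref{as:iv}(b), the integral of a bounded continuous function against $\mathcal L_x$ is a Gaussian convolution, hence real analytic in $x$. Under either alternative, therefore,
\begin{equation}\label{eq:L}
\mathcal L_x=\mathcal L_x^*\qquad\text{for all }x\in\R^{2J}.
\end{equation}

In case Q, let $a=(k,\gamma)\in\R^n\times\R$. In case S, let $a=k$ and set $\gamma=0$. Define
\[
B=e^{-k\cdot U_w+\gamma m},\qquad \mu_l(a)=E[BU_t^l]\quad(l=0,1,2),\qquad g_y(t)=\lambda(t,y)\,e^{k\cdot W(t,y)-\gamma r(t,y)}.
\]
Choose an open ball $\mathcal B$ around $a=0$ on which $E[Be^{\varepsilon|U_t|}]<\infty$ for both structures and some $\varepsilon>0$. The functions $\mu_l$ are analytic on $\mathcal B$.

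In case S, put $\mathcal O=\mathcal B$. In case Q, put $\mathcal O=\{a\in\mathcal B:\gamma>2C\|k\|\}$, where $C$ is such that both structures have $\|W\|\le Cr$ for $y\in K$ and all sufficiently negative $t$. For $a\in\mathcal O$, the function $g_y(t)$ is bounded on $\R\times K$. It converges exponentially as $t\to\pm\infty$ to
\[
g_{y+}=\lambda_+e^{k\cdot W_+},\qquad
g_{y-}=\begin{cases}0&\text{in case Q},\\ \lambda_-e^{k\cdot W_-}&\text{in case S}.\end{cases}
\]
In case Q this uses the bound $g_y=O(r^Ce^{-\gamma r/2})$ and $|t|=O(r)$ as $t\to-\infty$.

Let $\varphi\ge0$ be continuous and supported in $K$. Integrate $\varphi(y)Q^\gamma$ against $\mathcal L_x$, multiply by $e^{k\cdot x_w}$, and integrate over $x_w$. By Tonelli's theorem and the change of variables $x_w+U_w=W(x_t+U_t,y)$, the result is
\[
\int\varphi(y)\,E[B\,g_y(x_t+U_t)]\,dy .
\]
The expectation is continuous in $y$ and $\varphi$ is arbitrary. So \eqref{eq:L} implies
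\begin{equation}\label{eq:conv}
E[B\,g_y(t+U_t)]=E[B^*g_y^*(t+U_t^*)]\qquad\text{for }t\in\R,\ a\in\mathcal O,\ y\in\{y_1,y_2\}.
\end{equation}
From now on $y\in\{y_1,y_2\}$. We drop the subscript $y$, or replace $y_i$ by $i$, when convenient.

\medskip\noindent\underline{Step 2: The ends of the fibers.}
Letting $t\to+\infty$ in \eqref{eq:conv} gives
\[
\mu_0(a)\lambda_+e^{k\cdot W_+}=\mu_0^*(a)\lambda_+^*e^{k\cdot W_+^*}
\]
on $\mathcal O$, and hence on $\mathcal B$ by analyticity. Setting $a=0$ gives $\lambda_+=\lambda_+^*$. Differentiating in $k$ at zero and using $E[U_w]=E[U_w^*]=0$ gives $W_+=W_+^*$. It follows that $\mu_0=\mu_0^*$. In case S, the same argument gives $\lambda_-=\lambda_-^*$ and $W_-=W_-^*$. In both cases $g_\pm=g_\pm^*$.

\medskip\noindent\underline{Step 3: Two integral identities.}
Let $\check g=g-g_-1\{t<0\}-g_+1\{t\ge0\}$, which decays exponentially. For $c\in\R$,
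\begin{align*}
\int\big(g(t+c)-g(t)\big)\,dt&=c\,(g_+-g_-),\\
\int t\big(g(t+c)-g(t)\big)\,dt&=-c\int\check g\,dt-\tfrac12c^2(g_+-g_-).
\end{align*}
Also $\int(1+|t|)\,|g(t+c)-g(t)|\,dt=O(1+c^2)$, which justifies Fubini's theorem below. By \eqref{eq:conv} and $\mu_0=\mu_0^*$,
\[
\mu_0\big(g^*(t)-g(t)\big)=E\big[B\big(g(t+U_t)-g(t)\big)\big]-E\big[B^*\big(g^*(t+U_t^*)-g^*(t)\big)\big].
\]
Integrating over $t$ yields
\begin{equation}\label{eq:first}
\int(g_y^*-g_y)\,dt=h_1(a)\,(g_{y+}-g_{y-}),\qquad h_1=\frac{\mu_1-\mu_1^*}{\mu_0}.
\end{equation}
If $h_1\equiv0$, then $\mu_1=\mu_1^*$ and, by \eqref{eq:first}, $\int\check g\,dt=\int\check g^*dt$. Multiplying by $t$ before integrating then yields
\begin{equation}\label{eq:second}
\int t\,(g_y^*-g_y)\,dt=h_2(a)\,(g_{y+}-g_{y-}),\qquad h_2=\frac{\mu_2^*-\mu_2}{2\mu_0}.
\end{equation}
The functions $h_1$ and $h_2$ do not depend on $y$. They are analytic on $\mathcal B$, and $h_1(0)=0$.

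\medskip\noindent\underline{Step 4: The fibers agree up to a change of parameter.}
We claim that, for $y\in\{y_1,y_2\}$, there is an increasing $C^1$ bijection $\tau:\R\to\R$ such that
\begin{equation}\label{eq:tau}
W^*(\tau(t),y)=W(t,y),\qquad \lambda^*(\tau(t),y)\,\dot\tau(t)=\lambda(t,y),
\end{equation}
and, in case Q, $r^*(\tau(t),y)=r(t,y)$.

\emph{Case Q.} Differentiate \eqref{eq:first} in $\gamma$. This is legitimate because $rg$ and $r^*g^*$ decay exponentially at both ends, locally uniformly in $a\in\mathcal O$. Note that $g_+$ does not involve $\gamma$. Divide by $g_+$ and change variables to $\rho=r$ and $\rho=r^*$ in the two integrals. This gives
\[
\int_0^\infty\Big(\beta_i(\rho)e^{k\cdot\hat W_i(\rho)}-\beta_i^*(\rho)e^{k\cdot\hat W_i^*(\rho)}\Big)e^{-\gamma\rho}\,d\rho=\partial_\gamma h_1(a),\qquad i=1,2,
\]
where $\beta_i=\rho\lambda/(\lambda_+|\partial_tr|)$ and $\beta_i^*$ are positive and continuous. The right side does not depend on $i$. By uniqueness of Laplace transforms,
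\begin{equation}\label{eq:atoms}
\beta_1(\rho)\,[\hat W_1(\rho)]+\beta_2^*(\rho)\,[\hat W_2^*(\rho)]
=\beta_2(\rho)\,[\hat W_2(\rho)]+\beta_1^*(\rho)\,[\hat W_1^*(\rho)]
\end{equation}
for almost every $\rho$, and by continuity for every $\rho>0$.

Suppose that $\hat W_1(\rho)\ne\hat W_2(\rho)$. The atom at $\hat W_1(\rho)$ on the left can only be matched by $\hat W_1^*(\rho)$, and the atom at $\hat W_2(\rho)$ on the right only by $\hat W_2^*(\rho)$. Comparing masses then gives $\beta_i(\rho)=\beta_i^*(\rho)$. By Condition N and continuity, $\hat W_i=\hat W_i^*$ and $\beta_i=\beta_i^*$ for all $\rho$. Defining $\tau$ by $r^*(\tau(t),y)=r(t,y)$ gives \eqref{eq:tau}.

\emph{Case S.} For smooth $\psi$ on $\R^n$, define at $y=y_i$
\[
\langle\mathcal N_i,\psi\rangle=\frac1{\lambda_-}\int\Big(\lambda^*\psi(W^*-W_-)-\lambda\,\psi(W-W_-)\Big)dt .
\]
By Step 2 and exponential convergence, the integral is bounded by a multiple of the $C^1$ norm of $\psi$ on a fixed ball. So $\mathcal N_i$ is a compactly supported distribution. By Assumption \ref{as:two}(b), its support lies in the slab $\{0\le\nu\cdot w\le\nu\cdot D_i\}$, and $\nu\cdot D_i>0$. By \eqref{eq:first}, its Laplace transform is
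\[
h_1(k)\big(\chi_ie^{k\cdot D_i}-1\big),\qquad \chi_i=\lambda_+(y_i)/\lambda_-(y_i).
\]
Lemma \ref{lem:slab} and Condition D imply that $\mathcal N_i$ vanishes on the open slab. That is, the images of $\lambda\,dt$ under $W$ and of $\lambda^*dt$ under $W^*$ coincide there. Both curves are graphs over the coordinate $\nu\cdot w$. Defining $\tau$ by $\nu\cdot W^*(\tau(t),y)=\nu\cdot W(t,y)$ therefore gives \eqref{eq:tau}.

\medskip\noindent\underline{Step 5: The change of parameter vanishes at the ends.}
Let $\Delta(t)=\tau(t)-t$. By \eqref{eq:tau}, $\int_0^t\lambda=\int_{\tau(0)}^{\tau(t)}\lambda^*$. Both integrands converge exponentially to $\lambda_+>0$. Hence $\Delta$ converges exponentially to a finite limit $\Delta_+$ as $t\to+\infty$. In case S, it likewise converges exponentially to a limit $\Delta_-$ as $t\to-\infty$. In case Q, Assumption \ref{as:fib}(b) and $r^*(\tau(t),y)=r(t,y)$ give $\Delta=O(r)$ as $t\to-\infty$.

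By Step 4, $g^*(\tau(t))\dot\tau(t)=g(t)$. Thus $\int_{-L}^Lg^*dt=\int_{\tau^{-1}(-L)}^{\tau^{-1}(L)}g\,dt$. Letting $L\to\infty$ and using \eqref{eq:first},
\begin{equation}\label{eq:ends}
h_1(a)\,(g_+-g_-)=-\Delta_+g_++\Delta_-g_- ,
\end{equation}
where the last term is absent in case Q.

In case Q, \eqref{eq:ends} says that $h_1=-\Delta_+$ on $\mathcal O$, and hence on $\mathcal B$. Since $h_1(0)=0$, we get $\Delta_+=0$ and $h_1\equiv0$.

In case S, eliminating $h_1$ between $y_1$ and $y_2$ gives
\[
(\Delta_{1+}g_{1+}-\Delta_{1-}g_{1-})(g_{2+}-g_{2-})=(\Delta_{2+}g_{2+}-\Delta_{2-}g_{2-})(g_{1+}-g_{1-}).
\]
The four products $g_{1\pm}g_{2\pm}$ are exponentials in $k$. Their exponents are distinct, because $D_1$ and $D_2$ are linearly independent. Comparing coefficients shows that $\Delta_{1\pm}$ and $\Delta_{2\pm}$ all equal one constant $\Delta_0$. Then \eqref{eq:ends} gives $h_1=-\Delta_0$ off the hyperplane where $g_{1+}=g_{1-}$, and so on all of $\mathcal B$. Again $\Delta_0=0$ and $h_1\equiv0$.

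\medskip\noindent\underline{Step 6: The change of parameter is the identity.}
Now \eqref{eq:second} applies. We have $\int_{-L}^Ltg^*dt=\int_{\tau^{-1}(-L)}^{\tau^{-1}(L)}\tau g\,dt$. Replacing the limits of the last integral by $\pm L$ causes an error that tends to zero. The reason is that, at each end, either $\Delta$ or $\tau g$ decays exponentially. Hence
\begin{equation}\label{eq:Delta}
\int\Delta_y\,g_y\,dt=h_2(a)\,(g_{y+}-g_{y-}),
\end{equation}
and the integral converges absolutely.

In case Q, divide \eqref{eq:Delta} by $g_+$ and argue as for \eqref{eq:atoms}. With $\Delta_i$ written as a function of $\rho$, we obtain
\[
\Delta_1(\rho)\beta_1(\rho)\,[\hat W_1(\rho)]=\Delta_2(\rho)\beta_2(\rho)\,[\hat W_2(\rho)]\qquad\text{for all }\rho>0 .
\]
By Condition N, $\Delta_1$ vanishes on a dense set, and so everywhere.

In case S, the image of $\Delta_i\lambda\,dt/\lambda_-$ under $W-W_-$ is a finite signed measure with compact support, concentrated on the $i$th open slab. Its Laplace transform is $h_2(k)(\chi_ie^{k\cdot D_i}-1)$. By Lemma \ref{lem:slab} it is zero. Since $W(\cdot,y_i)$ is one-to-one, $\Delta_i\equiv0$.

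In both cases $g_1^*=g_1$.

\medskip\noindent\underline{Step 7: The distribution of the shocks.}
Let $G(t)=g_1(t+1)-g_1(t)$. It decays exponentially and has integral $g_{1+}-g_{1-}$, which is nonzero at some $a_0\in\mathcal O$. Take differences in \eqref{eq:conv}, multiply by $e^{-\theta t}$, and integrate. For $(\theta,a)$ near $(0,a_0)$,
\[
\Big(E[Be^{\theta U_t}]-E[B^*e^{\theta U_t^*}]\Big)\int e^{-\theta t}G(t)\,dt=0,
\]
and the integral is nonzero. So the two moment generating functions agree on an open set. It follows that $(U,m)$ and $(U^*,m^*)$ have the same law in case Q, and that $U$ and $U^*$ have the same law in case S.

\medskip\noindent\underline{Step 8: The structural functions.}
In case Q, take a bounded continuous $\psi$, and for $v\in\R^{2J}$ and $b\in\R$ put
\[
H(v,b)=\psi\big(Y(v),b-R(v)\big)-\psi\big(Y^*(v),b-R^*(v)\big).
\]
By \eqref{eq:L} and Step 7, $E[H(x+U,b+m)]=0$ for all $(x,b)$. Lemma \ref{lem:dec} gives $H\equiv0$. Since $\psi$ is arbitrary, $(Y,R)=(Y^*,R^*)$. In case S, the same argument with $H(v)=\psi(Y(v))-\psi(Y^*(v))$ gives $Y=Y^*$.
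\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
\underline{Part (a).} Let $p=\kappa$ and $I=\ln\sum_je^{\delta_j-p_j}$. For $d\in\{1,2\}$, define
\[
\sigma^{(d)}_j=\Lambda_d(I)\,e^{\delta_j-p_j-I},\qquad \Lambda_d(I)=(1+e^{-I/d})^{-d}.
\]
The first is plain logit demand. The second is logit demand with a common random intercept $-\ln A$, where $A$ has density $(2/\pi)\,b^{1/2}(1+b)^{-2}$ on $(0,\infty)$. To see this, differentiate
\[
\int_0^\infty\frac{b^{1/2}\,db}{(b+c)(b+e^I)}=\frac{\pi}{c^{1/2}+e^{I/2}}
\]
at $c=1$, which gives $E[e^I/(e^I+A)]=\Lambda_2(I)$.

Let $X$ have full support. Let $U_w$ be standard normal and $E_1,E_2,E_3$ standard exponential, with all of these and $X$ independent. Set
\[
\begin{array}{lll}
d=1:& U_t=2\ln(E_1/E_2),& M=E_2^2E_3;\\[2pt]
d=2:& U_t=\ln(E_1/E_2),& M=E_2E_3^2 .
\end{array}
\]
Assumptions \ref{as:iv} and \ref{as:M} hold, because the gamma function has no zeros. In both structures $y$ is the same diffeomorphic function of $w$, and $I-t$ is the same function of $w$. Assumption \ref{as:fib} follows.

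Conditioning on $(X,U_w)$, it remains to show that $M\Lambda_d(b+U_t)$ has the same law for $d=1,2$, for every $b\in\R$. For $0<\theta<\gamma$, a beta integral gives
\[
\int e^{-\theta b}E\big[(M\Lambda_d(b+U_t))^\gamma\big]\,db
=\frac{d\,\Gamma(d\theta)\,\Gamma(d(\gamma-\theta))}{\Gamma(d\gamma)}\,E[e^{\theta U_t}M^\gamma].
\]
The last expectation equals
\[
\begin{array}{ll}
\Gamma(1+2\theta)\,\Gamma(1+2(\gamma-\theta))\,\Gamma(1+\gamma)&\text{for }d=1,\\[2pt]
\Gamma(1+\theta)\,\Gamma(1+\gamma-\theta)\,\Gamma(1+2\gamma)&\text{for }d=2 .
\end{array}
\]
In both cases the product is
\[
4\gamma\theta(\gamma-\theta)\,\Gamma(\theta)\Gamma(\gamma-\theta)\Gamma(2\theta)\Gamma(2(\gamma-\theta)).
\]
By Laplace uniqueness in $\theta$ and continuity in $b$, the moments of order $\gamma$ agree for every $b$ and every $\gamma>0$. By Laplace uniqueness in $\gamma$, the laws agree.

\underline{Part (b).} Keep $P$ and $U$. Replace $\sigma$ by $\bar\sigma^c\tilde\sigma$ and $M$ by $M\bar s^{\,1-c}$. Quantities and prices are unchanged in every market. The function $W$ is unchanged and $r$ is multiplied by $c$, which preserves the assumptions.
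\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
Every variable listed is an identified function of $(X,U,M)$, whose joint law is identified. By invariance of domain, $P(\delta,\R^J)$ is open for each $\delta$. So $\sigma$ on $\mathcal E$ determines $\nabla_p\sigma$ on $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:S}]
\underline{Part (a).} As in the previous proof, $\nabla_p\tilde\sigma$ is identified on $\mathcal E$. Let $b_j=p_j-c_j(\kappa_j)$. After division by $\bar\sigma$, the first-order conditions of firm $F$ read
\begin{equation}\label{eq:foc}
\tilde\sigma_F+\Omega_Fb_F+(\tilde\sigma_F\cdot b_F)\,\nabla_{p_F}\ln\bar\sigma=0 .
\end{equation}
Thus $b_F=-(\Omega_F+\nabla_{p_F}\ln\bar\sigma\;\tilde\sigma_F^{\top})^{-1}\tilde\sigma_F$ for large $t$. It follows that $b_F+\Omega_F^{-1}\tilde\sigma_F\to0$ as $t\to\infty$ with $w$ fixed. Therefore
\[
(c_j(\kappa_j))_{j\in F}=\lim_{t\to\infty}\big(p_F+\Omega_F^{-1}\tilde\sigma_F\big)
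\]
is identified, and so is $b$ at every $(\delta,\kappa)$. Since $\tilde\sigma_F\cdot b_F>0$, equation \eqref{eq:foc} identifies $\nabla_p\ln\bar\sigma$. Hence $\nabla_p\ln\sigma_j=\nabla_p\ln\bar\sigma+\nabla_p\ln\tilde\sigma_j$ is identified. Elasticities and diversion ratios depend only on these derivatives, $p$, and $\tilde\sigma$.

\underline{Part (b).} We have $E[\ln Q\mid X=x]=E[m]-E[R(x+U)]$, and the law of $U$ is identified. So $H=R-R^*-E[m]+E[m^*]$ satisfies $E[H(x+U)]=0$ on the support of $X$. As in Step 1 above, this extends to all $x$. By Lemma \ref{lem:dec}, $R-R^*$ is constant. Both functions tend to zero along the common fiber of $y_1$, so $R=R^*$.
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:dec}
Let $V$ be a random vector with moments of all orders and a characteristic function $\phi$ without zeros. If $H$ is continuous with polynomial growth and $E[H(x+V)]=0$ for all $x$, then $H\equiv0$.
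\end{lemma}

\begin{proof}
The function $H$ is a tempered distribution, and $\phi$ is smooth with bounded derivatives. Taking Fourier transforms gives $\phi\hat H=0$. Every smooth compactly supported function is the product of $\phi$ and another such function. So $\hat H$ annihilates a dense subspace of the Schwartz class, and $H=0$.
\end{proof}

\begin{lemma}\label{lem:slab}
Let $D_1,D_2\in\R^n$ be linearly independent with $\nu\cdot D_i>0$, and let $\chi_1,\chi_2>0$. Let $\mathcal N_i$ be a distribution with compact support in $\{0\le\nu\cdot w\le\nu\cdot D_i\}$. Suppose that for some function $h$, and all $k$ in an open set, the Laplace transform of $\mathcal N_i$ is $h(k)(\chi_ie^{k\cdot D_i}-1)$ for $i=1,2$. Then $\mathcal N_i$ vanishes on $\{0<\nu\cdot w<\nu\cdot D_i\}$.
\end{lemma}

\begin{proof}
Let $T_i=[0]-\chi_i[D_i]$. Comparing Laplace transforms gives $\mathcal N_1*T_2=\mathcal N_2*T_1$. Let $S_i=\sum_{l\ge0}\chi_i^l[lD_i]$, so that $S_i*T_i=[0]$. The measure $S_1*S_2$ is locally finite. Convolving the equality with it gives
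\[
H:=\mathcal N_1*S_1=\mathcal N_2*S_2,\qquad \mathcal N_i=H-\chi_iH*[D_i].
\]
The support of $H$ lies within a bounded distance of each of the rays $\R_+D_1$ and $\R_+D_2$. These rays are not parallel, so the support is compact.

If $H=0$ we are done. Otherwise, let $w'$ minimize and $w''$ maximize $\nu\cdot w$ on the support of $H$. Near $w'$, $H*[D_1]$ vanishes, so $w'$ is in the support of $\mathcal N_1$. Hence $\nu\cdot w'\ge0$. Near $w''+D_1$, $H$ vanishes, so $w''+D_1$ is in the support of $\mathcal N_1$. Hence $\nu\cdot w''\le0$. Thus $H$ is supported in $\{\nu\cdot w=0\}$, and $\mathcal N_i$ is supported on the two hyperplanes that bound its slab.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:blp}]
\underline{Part 1: The demand components of $W$.}
Let $\vartheta=e^t/(1+e^t)$, $d_j=e^{\delta_j-\delta_J}$ (so $d_J=1$), and $Z_j=e^{\eta_{ij}-\alpha_ip_j}$. Consumer $i$ buys good $j$ with probability
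\[
s_{ij}=\vartheta\,n_{ij},\qquad n_{ij}=\frac{d_jZ_j}{1-\vartheta+\vartheta\,d\cdot Z}.
\]
By the moment assumptions, $n_j=E[n_{ij}]$ is positive and smooth in $(\vartheta,d,p)$ for $\vartheta$ in the closed interval $[0,1]$. Also $\tilde s_j/\tilde s_J=n_j/n_J$.

Fix $(\vartheta,p)$, and consider the map $(\ln d_j)_{j<J}\mapsto(\ln(n_j/n_J))_{j<J}$. The ratio of $1-\vartheta+\vartheta\,d\cdot Z$ to $1-\vartheta+\vartheta\sum_ld_l$ lies between $\min(1,Z_1,\dots,Z_J)$ and $\max(1,Z_1,\dots,Z_J)$. So this map differs from the identity by a bounded amount, and it is proper. Its Jacobian is nonsingular, as we check in three cases.

For $\vartheta=0$, the map is a translation. For $\vartheta=1$, we have a mixed logit model in which good $J$ serves as the outside good, and its share Jacobian is strictly diagonally dominant. For $0<\vartheta<1$, the matrix $\mathcal A=\partial_\delta\sigma$ is strictly diagonally dominant, with positive diagonal and negative off-diagonal entries. Hence $\mathcal A^{-1}$ is nonnegative and $\mathcal A^{-1}\sigma$ is strictly positive. This vector spans the kernel of $\partial_\delta\tilde\sigma$, so the kernel contains no nonzero vector whose $J$th entry is zero.

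By Hadamard's theorem and the implicit function theorem, the demand components $W^\delta=(\ln d_j)_{j<J}$ are a smooth function of $(\vartheta,y)$ for $\vartheta\in[0,1]$. Their derivative in $\tilde s$ is nonsingular. Along a fiber, $dt=-(\mathcal A^{-1}\sigma)_J\,dr$, so $\partial_tr<0$. Finally, $r=-\ln(\vartheta\sum_jn_j)$, and $\sum_jn_j=1$ at $\vartheta=1$. Hence $r=O(e^{-t})$ as $t\to+\infty$, and $r=|t|+O(1)$ as $t\to-\infty$.

\underline{Part 2: The cost components of $W$.}
In case (a), $\kappa_j=c_j^{-1}(p_j)$. So $\partial_yW$ is block triangular and nonsingular for all $\vartheta\in[0,1]$. In case (b), the markups of firm $F$ solve
\[
n_j=\sum_{l\in F}E\big[\alpha_in_{ij}(1\{j=l\}-s_{il})\big]\,b_l,\qquad j\in F.
\]
Another firm exists, so $\sum_{l\in F}s_{il}<1$. The system is therefore strictly diagonally dominant for every $\vartheta\in[0,1]$. Thus $b$ and $\kappa_j=c_j^{-1}(p_j-b_j)$ are smooth in $(\vartheta,y)$ on $[0,1]\times\Y$. Since the first-order conditions have a unique solution, $Y(t,w)=y$ if and only if $w=W(t,y)$.

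In both cases $W$ is smooth on $[0,1]\times\Y$. As $t\to\pm\infty$, $\vartheta$ approaches its endpoints exponentially, and so $W$ and $\lambda$ converge exponentially, locally uniformly in $y$. Together with the nonsingularity of $\partial_yW$, this proves Assumption \ref{as:fib}.

\underline{Part 3: Condition N.}
Mixed logit shares with bounded $\alpha_i$ are real analytic in $(\delta,p)$, with or without an outside good. Indeed, the integrands extend to bounded holomorphic functions on a complex neighborhood. By the nonsingularity in Part 1, $\hat W^\delta(\rho,y)$ is analytic in $\rho$. Likewise, the limits $W^\delta_\pm$ are analytic on the connected set of all positive inside shares and all $p\in\R^J$.

Suppose that $W^\delta_+-W^\delta_-$ is constant on $\Y$. Then it is constant everywhere. At $\vartheta=0$ we have $\tilde s_j\propto d_jE[Z_j]$. Hence, for each $p$, there are constants $C_j>0$ such that the shares at $\vartheta=1$ satisfy
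\[
E\Big[\frac{d_jZ_j}{d\cdot Z}\Big]=\frac{d_jC_j}{d\cdot C}\qquad\text{for all }d\in(0,\infty)^J .
\]
Fix $j\ne l$ and send the other components of $d$ to zero. With $T=Z_j/Z_l$ and $C_0=C_j/C_l$, we get
\[
E\Big[\frac{bT}{1+bT}\Big]=\frac{bC_0}{1+bC_0}\qquad\text{for all }b>0 .
\]
Letting $b\to0$ and $b\to\infty$ gives $E[T]=C_0$ and $E[1/T]=1/C_0$. By Jensen's inequality, $T$ is constant. So $\eta_{ij}-\eta_{il}-\alpha_i(p_j-p_l)$ is constant across consumers for every $j$, $l$, and $p$. This contradicts the assumed heterogeneity.

Hence $W^\delta_+-W^\delta_-$ takes different values at some $y_1,y_2\in\Y$. As $\rho\to\infty$, $\hat W^\delta(\rho,y)\to W^\delta_-(y)-W^\delta_+(y)$. So the analytic function $\hat W^\delta(\cdot,y_1)-\hat W^\delta(\cdot,y_2)$ is not identically zero, and its zeros are isolated. This proves Condition N.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:small}]
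Parts 1 and 2 of the previous proof do not use heterogeneity. They apply with $\varsigma$ as an additional parameter, and show that $W$ is smooth in $(\vartheta,y,\varsigma)$ on $[0,1]\times\overline\Y\times[0,1]$. At $\varsigma=0$, the formulas in Running Examples \ref{ex:2} and \ref{ex:3} give $\det\partial_yW\ne0$ and $\partial_\vartheta\kappa_1<0$ on the compact set $[0,1]\times\overline\Y$. They also give linear independence of $D(y_1)$ and $D(y_2)$ for two points with different inside shares. These properties persist for small $\varsigma$. Exponential convergence at both ends follows from smoothness in $\vartheta$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berry, S. (1994): ``Estimating discrete-choice models of product differentiation,'' \emph{RAND Journal of Economics}, 25, 242--262.

Berry, S., M. Carnall, and P. Spiller (2006): ``Airline hubs: costs, markups and the implications of customer heterogeneity,'' in \emph{Competition Policy and Antitrust}.

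Berry, S., A. Gandhi, and P. Haile (2013): ``Connected substitutes and invertibility of demand,'' \emph{Econometrica}, 81, 2087--2111.

Berry, S. and P. Haile (2014): ``Identification in differentiated products markets using market level data,'' \emph{Econometrica}, 82, 1749--1797.

Berry, S. and P. Haile (2018): ``Identification of nonparametric simultaneous equations models with a residual index structure,'' \emph{Econometrica}, 86, 289--315.

Berry, S., J. Levinsohn, and A. Pakes (1995): ``Automobile prices in market equilibrium,'' \emph{Econometrica}, 63, 841--890.

Borusyak, K., J. Chen, P. Hull, and L. Lei (2026): ``Nonparametric identification of demand without exogenous product characteristics,'' arXiv:2512.23211.

Bugni, F., J. Horowitz, and L. Zhang (2026): ``Demand estimation without knowledge of outside good shares,'' arXiv:2602.19154.

Byrne, D., S. Imai, N. Jain, and V. Sarafidis (2022): ``Instrument-free identification and estimation of differentiated products models using cost data,'' \emph{Journal of Econometrics}, 228, 278--301.

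Chamberlain, G. (1986): ``Asymptotic efficiency in semi-parametric models with censoring,'' \emph{Journal of Econometrics}, 32, 189--218.

Chu, C., P. Leslie, and A. Sorensen (2011): ``Bundle-size pricing as an approximation to mixed bundling,'' \emph{American Economic Review}, 101, 263--303.

Deiana, G. and K. Lai (2026): ``Demand analysis with coarse sales data,'' arXiv:2612.23393.

Delaigle, A., P. Hall, and P. Qiu (2006): ``Nonparametric methods for solving the Berkson errors-in-variables problem,'' \emph{Journal of the Royal Statistical Society, Series B}, 68, 201--220.

Dunker, F., S. Hoderlein, and H. Kaido (2022): ``Nonparametric identification of random coefficients in endogenous and heterogeneous aggregate demand models,'' arXiv:2201.06140.

Huang, D. and C. Rojas (2013): ``The outside good bias in logit models of demand with aggregate data,'' \emph{Economics Bulletin}, 33, 198--206.

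Kim, D. and M. Sawada (2024): ``Market size and market power,'' SSRN 4719046.

Lewbel, A. (2000): ``Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables,'' \emph{Journal of Econometrics}, 97, 145--177.

Matzkin, R. (2008): ``Identification in nonparametric simultaneous equations models,'' \emph{Econometrica}, 76, 945--978.

Schennach, S. (2013): ``Regressions with Berkson errors in covariates: a nonparametric approach,'' \emph{Annals of Statistics}, 41, 1642--1668.

Xu, G., H. Liu, L. Tong, and T. Kailath (1995): ``A least-squares approach to blind channel identification,'' \emph{IEEE Transactions on Signal Processing}, 43, 2982--2993.

Zhang, L. (2024): ``Identification and estimation of market size in discrete choice demand models,'' SSRN 4545848.

\endgroup
\end{document}
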